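# Palindromic Poincaré polynomials in type B by counting reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burrull determined the palindromic Poincaré polynomials of lower Bruhat intervals in the hyperoctahedral group $B_n$. We give a short proof of his theorem. Beyond textbook facts on Coxeter groups, it uses only the Carrell–Peterson criterion together with Deodhar's inequality. A count of reflections replaces Billey's pattern-avoidance classification, and one explicit element in each rank replaces the embedding of $A_n$ into $B_n$.

## 1. The theorem, earlier work, and what is new

For $w$ in a Weyl group, let $P_w(q)=\sum_{x\le w}q^{\ell(x)}$, where $\le$ is the Bruhat order. Write $[m]=1+q+\dots+q^{m-1}$ and
$$\Pi(a_1,\dots,a_d)=[a_1+1]\cdots[a_d+1].$$
Two sets of integer tuples appear in the theorem.

- $\mathcal C_n$ consists of the tuples $(a_1,\dots,a_n)$ with $0\le a_i\le 2i-1$ such that, for $i\ge2$,
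$$a_{i-1}<2i-3\ \Longrightarrow\ a_i\le\min\{a_{i-1}+1,\ 2i-3-a_{i-1}\}.$$
- $F^\uparrow_{n+1}$ consists of the tuples $(f_0,\dots,f_n)$ with $f_0=0$ and $f_i-f_{i-1}\in\{0,1\}$.

**Theorem** (Burrull [Bu, Theorem 1.1]). *For every $n\ge1$,*
$$\{P_w : w\in B_n,\ P_w\text{ palindromic}\}=\Pi(\mathcal C_n\cup F^\uparrow_{n+1}).$$
*This set also equals $\{P_w: w\in \mathrm{Pr}(L_{A_n})\cup\mathrm{Pr}(L_{B_n})\}$.*

The second sentence refers to the principal elements of the canonical Lehmer codes, whose definition is recalled in Section 5.

**Earlier work.** The only previous proof I know is Burrull's. It has four main ingredients:

1. Billey's characterization of rationally smooth signed permutations by pattern avoidance, and her five factorization rules [Bi, Theorems 3.3 and 4.2, Lemma 4.4].
2. An embedding of $A_n$ as a lower interval in $B_n$, which Burrull derives from Stembridge's bottom map [St].
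3. The description of principal elements as Kempf elements [La, HL, BS].
4. The classification of palindromic Poincaré polynomials in type $A$ [AN, BS].

It also relies on the Carrell–Peterson theorem to pass between palindromicity and rational smoothness.

**What is new.** We prove both assertions of the theorem without any of ingredients 1–4. The main step is Proposition 4. It says that, up to inversion, every element of $B_n$ with palindromic $P_w$ arises from $B_{n-1}$ by a single rule, apart from the one element
$$b_n=(n-1)\,(n-2)\cdots1\ \bar n .$$
This is a variant of Billey's factorization theorem, and its proof by counting reflections is the main contribution. Both families in the theorem then come from one induction: $\mathcal C_n$ arises by starting from the empty permutation, and $F^\uparrow_{n+1}$ by starting from the elements $b_k$.

**Credit for the tools.** The idea of removing one $q$-integer at a time is due to Gasharov [Ga] and Billey [Bi]. Lemma 1 is a special case of known facts on Billey–Postnikov decompositions ([Ho], [BP, Theorem 6.4], [RS, Lemma 2.2]). Lemma 2 condenses the analysis of consecutive rules in [Bu, Section 6]. The formula in Lemma 3 also follows from [Bi] or [Bu]. All three lemmas are proved here directly.

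## 2. Standard facts

We write $w\in B_n$ as $w(1)\cdots w(n)$, with $\bar k=-k$. Right multiplication by $s_i$, for $1\le i<n$, swaps the entries in positions $i$ and $i+1$. Right multiplication by $s_0$ negates the first entry. We regard $\{e\}=B_0\subset B_1\subset\cdots$ and put $S_n=\langle s_1,\dots,s_{n-1}\rangle$. The next three paragraphs recall material from [BB, Chapter 2 and Section 8.1].

**Length and descents.** We have
$$\ell(w)=\#\{i<j: w(i)>w(j)\}+\sum_{w(i)<0}|w(i)|. \tag{1}$$
With the convention $w(0)=0$, we have $ws_i<w$ if and only if $w(i)>w(i+1)$. This holds for all $i$ only for the longest element $\omega_n=\bar1\,\bar2\cdots\bar n$.

**Bruhat order.** Fix a reduced word for $w$. The subword property says that $x\le w$ if and only if $x$ is the product of a subword, and this subword can be chosen reduced. Hence inversion preserves the order, and $P_{w^{-1}}=P_w$. For a generator $s$, the lifting property gives
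$$[e,x]\cup[e,x]s=[e,\max(x,xs)], \tag{2}$$
$$x\le y\iff xs\le ys\qquad\text{whenever } x<xs\text{ and }y<ys. \tag{3}$$

**Cosets.** For $0\le a\le 2n-1$, let $c_{n,a}$ be the product of the first $a$ letters of
$$s_{n-1}\cdots s_1s_0s_1\cdots s_{n-1}.$$
These are the minimal representatives of the right cosets of $B_{n-1}$ in $B_n$. Each has only one reduced word, since no braid move applies. Every $w\in B_n$ factors uniquely as
$$w=u\,c_{n,a}\quad\text{with } u\in B_{n-1},\qquad\text{and then }\ell(w)=\ell(u)+a .$$
The notation $w=uc_{n,a}$ always means this factorization. The function $\alpha(w)=a$ is order-preserving on $B_n$. In one-line notation, $w$ is obtained from $u$ by inserting $n$ in position $n-a$ if $a<n$, and by inserting $\bar n$ in position $a-n+1$ if $a\ge n$.

**The Carrell–Peterson criterion.** For $x\le w$ in any finite Weyl group, let $d(x,w)$ be the number of reflections $r$ with $x<rx\le w$. In particular, $d(e,w)$ counts the reflections below $w$. We use two classical statements.

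- **(D)** $d(x,w)\ge\ell(w)-\ell(x)$. This is Deodhar's inequality [Ca, Dy].
- **(CP)** $P_w$ is palindromic if and only if equality holds in (D) for all $x\le w$ [Ca].

The equality condition in (CP) says that the Bruhat graph on $[e,w]$ is regular.

## 3. Extensions

For $u\in B_k$, let $\rho_k(u)$ be the length of the longest decreasing suffix of $u(1)\cdots u(k)$, except that we set $\rho_k(\omega_k)=2k+1$. In particular, $\rho_0(e)=1$.

Call $w=uc_{n,a}$ an **extension** of $u$ if $a\le\rho_{n-1}(u)$.

**Lemma 1.** *Let $w=uc_{n,a}$. Then $[e,w]\cap B_{n-1}=[e,m]$ for some $m\ge u$, and $m=u$ if and only if $w$ is an extension of $u$. In that case*
$$[e,w]=\{xc_{n,i}: x\le u,\ 0\le i\le a\},\qquad\text{so}\qquad P_w=[a+1]\,P_u. \tag{4}$$

*Proof.* Take a reduced word for $u$ and append the letters of $c_{n,a}$ other than $s_{n-1}$. The products of the subwords of this word form $[e,w]\cap B_{n-1}$. Apply (2) once for each appended letter. This shows that the set is an interval $[e,m]$, and that $m=u$ exactly when $us<u$ for every appended letter $s$.

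If $a<n$, the appended letters are $s_{n-2},\dots,s_{n-a}$, and the condition says that the last $a$ entries of $u$ decrease. If $a\ge n$, all generators of $B_{n-1}$ are appended, and it says that $u=\omega_{n-1}$. In both cases it is equivalent to $a\le\rho_{n-1}(u)$.

Suppose $m=u$. If $xc_{n,i}\le w$ with $x\in B_{n-1}$, then $i\le a$ and $x\le w$, whence $x\le u$. The reverse inclusion in (4) is the subword property. ∎

For $k\ge1$ define
$$g_k(a)=\begin{cases}a+1,&0\le a<k,\\ 2k-1-a,&k\le a<2k-1,\\ 2k+1,&a=2k-1.\end{cases}$$
For tuples of nonnegative integers, the definition of $\mathcal C_n$ then reads
$$a_1\le1,\qquad a_{k+1}\le g_k(a_k)\quad(1\le k<n). \tag{5}$$

**Lemma 2.** *If $w=uc_{k,a}$ is an extension, then $\rho_k(w^{-1})\le\rho_k(w)=g_k(a)$.*

*Proof.* If $a<k$, then $w$ ends with $k$ followed by $a$ decreasing entries, so $\rho_k(w)=a+1$. The last entry of $w^{-1}$ is $k-a>0$, so $\rho_k(w^{-1})\le a+1$.

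If $a\ge k$, then $u=\omega_{k-1}$. With $p=a-k+1$, we get
$$w=\bar1\cdots\overline{p-1}\ \ \bar k\ \ \bar p\cdots\overline{k-1}.$$
For $p=k$ we have $w=w^{-1}=\omega_k$. For $p<k$ we have $\rho_k(w)=k-p=2k-1-a$, while $w^{-1}(k-1)=\bar k$ gives $\rho_k(w^{-1})=1$. ∎

The element $b_n=(n-1)\cdots1\,\bar n$ is an involution, and its entries decrease. We put $b_0=e$.

**Lemma 3.** $P_{b_n}=\Pi(1,2,\dots,n)$.

*Proof.* For $x\in S_n$ and $1\le i\le n$, the element $xs_0\cdots s_{i-1}$ is obtained by negating the first entry of $x$ and moving it to position $i$. Each step raises the length. So the elements $xs_0\cdots s_{i-1}$, for $x\in S_n$ and $0\le i\le n$, are distinct and have length $\ell(x)+i$.

We have $b_n=\pi s_0\cdots s_{n-1}$, where $\pi$ is the longest element of $S_n$. Thus all these elements lie below $b_n$. Conversely, the product of any subword has the form $xs_0\cdots s_{i-1}y$ with $x\in S_n$ and $y\in\langle s_{i+1},\dots,s_{n-1}\rangle$. This equals $(xy)s_0\cdots s_{i-1}$. Hence
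$$P_{b_n}=[n+1]\sum_{x\in S_n}q^{\ell(x)}=[2][3]\cdots[n+1].\qquad∎$$

## 4. Counting reflections

**Proposition 4.** *Let $n\ge1$, and let $w\in B_n$ have palindromic $P_w$. Then $w$ or $w^{-1}$ is an extension, or $w=b_n$.*

*Proof.* Replacing $w$ by $w^{-1}$ if necessary, assume $\alpha(w)\le\alpha(w^{-1})$. Write $w=uc_{n,a}$, and let $m\ge u$ be as in Lemma 1.

*It suffices to find $a$ reflections below $w$ that lie outside $B_{n-1}$.* Indeed, (CP) for $w$ and (D) for $m$ then give
$$\ell(u)+a=\ell(w)=d(e,w)\ \ge\ d(e,m)+a\ \ge\ \ell(m)+a .$$
This forces $m=u$, so $w$ is an extension.

Put $s=s_{n-1}$, and let $t=c_{n,2n-1}$ be the reflection that changes the sign of $n$. For $1\le i\le 2n-2$, write $c_{n,i}=sz_i$, where $z_i=c_{n-1,i-1}\in B_{n-1}$. Define the reflections
$$r_i=z_i^{-1}sz_i=z_i^{-1}c_{n,i}\quad(1\le i\le 2n-2),\qquad r_{2n-1}=t.$$
Since $\alpha(r_i)=i$, they are distinct and lie outside $B_{n-1}$. By the subword property,
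$$z_i^{-1}\le u\ \Longrightarrow\ r_i\le w\qquad\text{for }1\le i\le\min(a,2n-2). \tag{6}$$

**Case 1: $a\le 2n-2$.** Let $1\le i\le a$. Since $i\le\alpha(w^{-1})$, we have $c_{n,i}\le w^{-1}$, that is, $z_i^{-1}s\le w$. So the unique reduced word of $z_i^{-1}s$ is a subword of a reduced word for $u$ followed by the word $c_{n,a}$. In this concatenation $s$ occurs only once, directly after the word for $u$. Hence $z_i^{-1}\le u$. By (6), the reflections $r_1,\dots,r_a$ lie below $w$, as required.

**Case 2: $a=2n-1$ and $u\in S_{n-1}$.** The word for $t$ has the subwords $s_j\cdots s_i\cdots s_j$ for $0\le i\le j<n$. They give $\binom{n+1}2$ distinct reflections below $w$, namely the transpositions in $S_n$ and the $n$ sign changes. By (CP),
$$\ell(u)=d(e,w)-(2n-1)\ge\binom{n+1}2-(2n-1)=\binom{n-1}2 .$$
So $u$ is the longest element of $S_{n-1}$, and $w=b_n$.

**Case 3: $a=2n-1$ and $u\notin S_{n-1}$.** Here $n\ge2$, $s_0\le u$, and $w=ut=tu$. We will show that $u(n-1)=\overline{n-1}$.

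First, $P_u$ is palindromic (a special case of [GG, Proposition 4.3]). To see this, note that every element above $t$ lies in $B_{n-1}t$, because $\alpha$ is order-preserving. Applying (3) to each letter of $t$ shows that $x\mapsto xt$ is a poset isomorphism $[e,u]\to[t,w]$. Thus $d(x,u)=d(xt,w)=\ell(u)-\ell(x)$ for all $x\le u$, and (CP) applies.

A *coatom* of $w$ is an element below $w$ of length $\ell(w)-1$. Let $k$ be the number of generators below $u$. By palindromicity, $u$ has exactly $k$ coatoms and $w$ has exactly $n$. We can list those of $w$.

- Each coatom $x$ of $u$ gives a coatom $xt$ of $w$, with last entry $\bar n$.
- There are $n-k$ indices $i<n$ with $s_i\not\le u$, all positive. For each of them, $u$ is a product of generators other than $s_i$, so $|u(i)|\le i<u(j)$ for $i<j<n$. By (1), swapping the entries of $w$ in positions $i$ and $n$ lowers the length by exactly one. This gives a coatom with last entry $u(i)$, where $|u(i)|\le i$.

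These $n$ coatoms are distinct, so there are no others. But $sw$ is a coatom, since $w=tu$ has a reduced word beginning with $s$. Its last entry is $\overline{n-1}$. It must therefore be of the second kind, with $i=n-1$. Hence $u(n-1)=\overline{n-1}$.

This means that $u\in B_{n-2}\,c_{n-1,2n-3}$. Since $c_{n-1,2n-3}$ is an involution lying above every $z_i$, we get $z_i^{-1}\le c_{n-1,2n-3}\le u$ for all $i\le 2n-2$. By (6) and $t\le w$, all $2n-1$ reflections $r_i$ lie below $w$, as required. ∎

## 5. Proof of the theorem

Call $v\in B_n$ **standard** if it is obtained from some $b_k$, with $0\le k\le n$, by successive extensions:
$$v=b_k\,c_{k+1,a_{k+1}}\cdots c_{n,a_n}.$$
By Lemma 2, when $k<n$ the conditions on the nonnegative integers $a_i$ are exactly
$$a_{k+1}\le\rho_k(b_k),\qquad a_{i+1}\le g_i(a_i)\quad(k<i<n). \tag{7}$$
By Lemmas 1 and 3,
$$P_v=\Pi(1,2,\dots,k,a_{k+1},\dots,a_n), \tag{8}$$
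which is palindromic.

**Step 1: standard elements give all palindromic Poincaré polynomials.** We prove the following by induction on $n$.

> If $w\in B_n$ has palindromic $P_w$, then there is a standard $v\in B_n$ with $P_v=P_w$ and $\rho_n(v)\ge\max\{\rho_n(w),\rho_n(w^{-1})\}$.

If $w=b_n$, which includes the case $n=0$, take $v=w=w^{-1}$. Otherwise, the claim is symmetric in $w$ and $w^{-1}$, so by Proposition 4 we may assume that $w=uc_{n,a}$ is an extension.

Then $P_u=P_w/[a+1]$ is palindromic. By induction there is a standard $v'\in B_{n-1}$ with $P_{v'}=P_u$ and $\rho_{n-1}(v')\ge\rho_{n-1}(u)\ge a$. So $v=v'c_{n,a}$ is standard, and $P_v=P_w$ by (4). Lemma 2 gives $\rho_n(v)=g_n(a)=\rho_n(w)\ge\rho_n(w^{-1})$.

**Step 2: the polynomials (8) form $\Pi(\mathcal C_n\cup F^\uparrow_{n+1})$.** For $k=0$, conditions (7) are conditions (5), so we obtain exactly $\Pi(\mathcal C_n)$. The case $k=1$ adds nothing, because $b_1$ is an extension of $b_0$.

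Following [BS], call a tuple of nonnegative integers *lazy* if it starts with $0$ and each entry exceeds the previous one by at most $1$. The values of a lazy tuple form an interval starting at $0$. So sorting a lazy tuple of length $n+1$ gives an element of $F^\uparrow_{n+1}$, with the same product $\Pi$.

Let $k\ge2$, so that $\rho_k(b_k)=k$. Conditions (7) then force $a_i<i$ and $g_i(a_i)=a_i+1$ for each $i>k$ in turn. They therefore say exactly that
$$(0,1,\dots,k,a_{k+1},\dots,a_n)\ \text{ is lazy}. \tag{9}$$
Hence the polynomial (8) lies in $\Pi(F^\uparrow_{n+1})$.

Conversely, let $f\in F^\uparrow_{n+1}$ have largest entry $k$. If $k\ge2$, rearrange $f$ as $0,1,\dots,k$ followed by its remaining entries in weakly decreasing order. This tuple satisfies (9), so $\Pi(f)$ occurs in (8). If $k\le1$, deleting the initial zero of $f$ leaves a tuple of zeros and ones, which satisfies (5).

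Steps 1 and 2 prove the first assertion of the theorem. For example, $f=(0,1,2,2)$ gives $b_2c_{3,2}=3\,1\,\bar2$, with polynomial $[2][3]^2$.

**Step 3: principal elements.** Every $w\in B_n$ is uniquely a product $c_{1,a_1}\cdots c_{n,a_n}$, and its canonical Lehmer code is $L_{B_n}(w)=(a_1,\dots,a_n)$. The group $A_n=S_{n+1}$ consists of the elements of $B_{n+1}$ whose codes satisfy $a_i<i$ for all $i$. Its canonical code $L_{A_n}$ is $L_{B_{n+1}}$ with the initial zero deleted.

For either code $L$, the subword property shows that the componentwise inequality $L(x)\preceq L(w)$ implies $x\le w$. The element $w$ is *principal*, written $w\in\mathrm{Pr}(L)$, if the converse holds for all $x$.

Suppose that $w=uc_{n,a}$ is principal. Every $x\in[e,w]\cap B_{n-1}$ then satisfies $L_{B_{n-1}}(x)\preceq L_{B_{n-1}}(u)$, and hence $x\le u$. So $u$ is principal, and $w$ is an extension of $u$ by Lemma 1. Conversely, (4) shows that an extension of a principal element is principal.

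The principal elements of $B_n$ are therefore those obtained from $b_0$ by successive extensions. Their codes form $\mathcal C_n$, and their polynomials form $\Pi(\mathcal C_n)$.

Finally, $S_{n+1}$ is a lower interval in $B_{n+1}$, so its principal elements are the principal elements of $B_{n+1}$ that it contains. They correspond to the tuples in $\mathcal C_{n+1}$ with $a_i<i$ for all $i$. By (5), these are the lazy tuples of length $n+1$. They include $F^\uparrow_{n+1}$, and each of them sorts to an element of $F^\uparrow_{n+1}$. So the principal elements of $A_n$ give exactly $\Pi(F^\uparrow_{n+1})$. This proves the second assertion. ∎
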